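# Quiver Representations and the Taylor Tower of Relative K-theory

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Bjørn Dundas and Randy McCarthy [DMc1] attached to a ring $R$ and a bimodule $M$ the K-theory $K(R;M)$ of pairs $(c,m)$, where $c$ is a finitely generated projective module and $m:c\to c\otimes_RM$ is a homomorphism. They proved that $K(R;BM)$ is the K-theory of the square-zero extension $R\ltimes M$. They also proved that the linear approximation to the reduced theory $\tilde K(R;M)$ is Bökstedt's $\mathrm{THH}(R;M)$.

The higher approximations were found by Ayelet Lindenstrauss and McCarthy [LM]. From a cyclic bar construction $U^n(R;M)$ containing $n$ copies of $M$, they formed
$$W_d(R;M)=\operatorname*{holim}_{n\le d}U^n(R;M)^{C_n},\qquad W(R;M)=\operatorname*{holim}_d W_d(R;M),$$
together with a trace map $\beta:\tilde K(R;M)\to W(R;M)$. Their Theorem 9.2 says that $\beta$ is an equivalence on the bimodule $\tilde M[X]$ whenever $X$ is connected. (Numbered references to [LM] are to the arXiv version.)

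We give a short proof, for the same map and the same model of $W$. Our Main Theorem 5.2 says that if the homotopy groups of a simplicial bimodule $M$ vanish below degree $k$, then those of the fiber of $\tilde K(R;M)\to W_d(R;M)$ vanish below degree $k(d+1)$. Convergence and the identification of the Taylor tower both follow.

The proof in [LM] compares first derivatives at every connected base space. It uses both theorems of [DMc1], the analyticity of K-theory from [Mc], and a comparison theorem from [G2]. It then decomposes THH of a square-zero extension and follows $\beta$ through the decomposition. Harpaz, Nikolaus and Saunier [HNS] have reproved the linear case by universal properties of stable $\infty$-categories. They announce a sequel, which we have not seen, deducing the full theorem from a genuine polygonic structure on THH; see also [N] and [KMN].

None of this is needed here. Beyond its definition, the only property of K-theory we use is the additivity theorem, and the linear case comes out as $d=1$. The idea is that a multilinear additive invariant of $n$ matrices should be a combination of the traces of their products, one for each cyclic order. This pattern is familiar from the Loday–Quillen–Tsygan theorem [LQ], [T], and from Goodwillie's derivatives of $A$-theory [G3, §9]. The $n$th cross effect of $K(R;-)$ comes from representations of the quiver with $n$ loops. Three short exact sequences split its multilinear part into contributions from $(n-1)!$ cyclic quivers, and two more identify each contribution with $U^n$. The maps that do this are visibly the components of $\beta$.

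Sections 1 and 2 contain the definitions. Section 3 proves the two standard properties of $W_d$ that we need, and Section 4 treats cross effects. Section 5 reduces the Main Theorem to Technical Lemma 5.4, which is proved in Sections 6 and 7. The new step is Proposition 6.1. The supporting lemmas adapt known arguments, which are credited where they occur. No result of [LM] is assumed.

## 1. Labelled quivers and their K-theory

Fix an associative ring $R$ with unit. A *bimodule* is a simplicial $R$-bimodule. A bimodule or spectrum is *$k$-connective* if its homotopy groups vanish below degree $k$. Put $\tilde M[X]=M\otimes\tilde{\mathbf Z}[X]$ and $B^sM=\tilde M[S^s]$. Every functor of bimodules below, except $W$, is defined on discrete bimodules and extended by applying it degreewise and realizing.

Let $\mathcal P$ be a skeleton of the finitely generated projective right $R$-modules, with chosen direct sums. A *flag category* is one of the categories $\mathcal C=S_{i_1}\cdots S_{i_h}\mathcal P$, $h\ge0$, in Waldhausen's iterated S-construction $S^{(h)}_\bullet\mathcal P$. For $c,c'\in\mathcal C$, let
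$$M(c,c')=\operatorname{Hom}(c,c'\otimes_RM)$$
be the group of maps of diagrams. We omit the factors $\otimes_RM$ when composing such maps.

The degeneracy functors $\mathcal P\to\mathcal C$ send $R$ to objects $e_v$, indexed by the poset $\prod_j\{1,\dots,i_j\}$. By induction on $h$, all flags split. Hence every object of $\mathcal C$ is a retract of a finite sum of the $e_v$, and
$$M(e_v,e_w)=\begin{cases}M&\text{if }v\ge w,\\0&\text{otherwise.}\end{cases}\tag{1.1}$$
In particular, $M(c,c')$ is a retract of a finite sum of copies of $M$, naturally in $M$.

For a functor $E$ from flag categories to spectra with $E(0)=*$, define
$$\operatorname{St}E=\operatorname*{hocolim}_h\ \Omega^h\,|E(S^{(h)}_\bullet\mathcal P)|.$$
This construction preserves homotopy colimits and fibration sequences. If every $E(\mathcal C)$ is $b$-connective, so is $\operatorname{St}E$, because the $h$-fold simplicial spectrum is trivial whenever one of its indices is zero.

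**Definition 1.1.** A *labelled quiver* $Q$ is a finite directed graph with a bimodule $M_a$ for each arrow $a$. A *representation* in $\mathcal C$ consists of an object $c_v$ for each vertex and an element $m_a\in M_a(c_u,c_v)$ for each arrow $a:u\to v$. The representations in $\mathcal P$ form a simplicial exact category $\operatorname{Rep}Q$, with exactness tested at the vertices. Collapsing the representations in which some arrow vanishes gives
$$A(Q;\mathcal C)=\bigvee_{(c_v)}\ \bigwedge_{a:u\to v}M_a(c_u,c_v),\qquad \bar K(Q)=\operatorname{St}\Sigma^\infty A(Q;-).$$

K-theory can be computed from the sets of objects in the iterated S-construction [W, §§1.4–1.5]. The objects of $S^{(h)}_\bullet\operatorname{Rep}Q$ are the representations in $S^{(h)}_\bullet\mathcal P$. So $K(\operatorname{Rep}Q)$ is obtained by applying $\operatorname{St}\Sigma^\infty$ to the set of all representations, based at zero. For one loop labelled $M$, we have $K(\operatorname{Rep}Q)=K(R;M)$ and $\bar K(Q)=\tilde K(R;M)$.

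Call an exact functor into $\operatorname{Rep}Q$ *degenerate* if one fixed arrow vanishes on all its values.

**Lemma 1.2.**

(a) *$\bar K(Q)$ is the total cofiber of the cube obtained from $K(\operatorname{Rep}Q)$ by replacing subsets of the labels by $0$. The group $\pi_*\bar K(Q)$ is the quotient of $K_*(\operatorname{Rep}Q)$ by the images of the K-groups of the subcategories $\{m_a=0\}$.*

(b) *If each $M_a$ is $k_a$-connective, then $\bar K(Q)$ is $\sum k_a$-connective.*

(c) *If $0\to\phi'\to\phi\to\phi''\to0$ is an exact sequence of exact functors $\mathcal E\to\operatorname{Rep}Q$, then $\phi=\phi'+\phi''$ as maps $K_*(\mathcal E)\to\pi_*\bar K(Q)$. Degenerate functors induce zero.*

*Proof.* The total cofiber of the cube of sets of representations is $A(Q;\mathcal C)$. Setting arrows to zero gives compatible retractions in the cube, so its total cofiber can be computed on homotopy groups. This proves (a). Part (b) follows from (1.1).

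Quillen's additivity theorem [Q, §3] says that subobject and quotient give an equivalence $K(S_2\mathcal A)\simeq K(\mathcal A)\times K(\mathcal A)$ for every exact category $\mathcal A$. Being natural, it also holds for simplicial exact categories. Together with (a), it gives (c). ∎

If $G(M_1,\dots,M_n)$ is trivial whenever one variable is zero, its *multilinearization* is
$$LG=\operatorname*{hocolim}_{s\in\mathbf N^n}\ \Omega^{|s|}G(B^{s_1}M_1,\dots,B^{s_n}M_n),\qquad |s|=\textstyle\sum s_i.$$
Write $L(Q)$ for the multilinearization of $\bar K(Q)$ in all its labels. For a simplicial abelian group $D$, the spectrum $\operatorname{hocolim}_s\Omega^s\Sigma^\infty B^sD$ is the Eilenberg–Mac Lane spectrum $HD$. Therefore
$$L(Q)\simeq\operatorname{St}\Big(\bigvee_{(c_v)}\ \bigwedge_{a:u\to v}HM_a(c_u,c_v)\Big).\tag{1.2}$$
In particular, $\pi_*L(Q)$ is an additive functor of each label.

## 2. The construction of $U^n$ and $W$

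We recall the definitions of [LM] in this notation. Let $I$ be Bökstedt's category of finite sets and injections. Given $M_1,\dots,M_n$ and $x=(x_0,\dots,x_q)\in I^{q+1}$, let $Z(x)$ be the oriented cycle made of $n$ consecutive blocks of arrows, the $i$th block being labelled
$$\tilde M_i[S^{x_0}],\ \tilde R[S^{x_1}],\ \dots,\ \tilde R[S^{x_q}].$$
For a full subcategory $\mathcal C$ of a flag category, put
$$T(x)=(S^{x_0}\wedge\dots\wedge S^{x_q})^{\wedge n},\qquad V(x)=A(Z(x);\mathcal C).$$
Let $U^n_q$ be the spectrum
$$\ell\longmapsto\operatorname*{hocolim}_{x\in I^{q+1}}\operatorname{Map}\big(T(x),\,S^\ell\wedge V(x)\big).$$
Faces compose adjacent arrows and degeneracies insert identities, in all blocks at once. The realization is $U^n(\mathcal C;M_1,\dots,M_n)$. (In [LM] the arrows are listed in the opposite direction, which does not change the realization.) We write $R$ for the full subcategory of $\mathcal P$ on the module $R$.

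We use two standard nonequivariant facts about Bökstedt's construction; see [DGM, Ch. 4], [S, §4] and [PS].

**(B1)** It models the derived smash product. Thus $U^n$ is naturally equivalent to the cyclic bar construction on the spectra $H\mathcal C(c,c')$, with coefficients in $HM_1,\dots,HM_n$.

**(B2)** The term indexed by $x$ is $\Omega^{n|x|}\Sigma^\infty V(x)$, where $|x|=\sum|x_j|$. It maps to $U^n_q$ by the smash product of the canonical maps $\Omega^s\Sigma^\infty B^sD\to HD$. The connectivity of this map tends to infinity with $\min_j|x_j|$, uniformly in $\mathcal C$.

By (B1), $U^n$ preserves finite sums in each variable and takes $B$ to $\Sigma$. It is $\sum k_i$-connective if each $M_i$ is $k_i$-connective.

When all the $M_i$ equal $M$, we write $U^n(\mathcal C;M)$, and $C_n$ acts by rotating the blocks. For $r\mid n$, the fixed sets $T(x)^{C_r}$ and $V(x)^{C_r}$ are the corresponding spaces for $n/r$ blocks. Restricting maps to these fixed sets gives $\operatorname{Res}^r:(U^n)^{C_n}\to(U^{n/r})^{C_{n/r}}$.

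**Definition 2.1.** $W_d(\mathcal C;M)$ is the homotopy limit of the spectra $U^n(\mathcal C;M)^{C_n}$, $n\le d$, along the restriction maps. We set $W_0=*$ and $W=\operatorname{holim}_dW_d$.

One may instead insert a simplicial bimodule directly into these formulas. The result is equivalent to the degreewise one: for $U^n$ by (B1), and then for $W_d$ and $W$ by Lemma 3.1, whose proof applies to both versions.

## 3. Two properties of $W_d$

The first argument is Goodwillie's; compare [LM, §5]. For a finite group $G$ we use the natural norm map $E_{hG}\to E^{hG}$, which is an equivalence when $E$ is induced from the trivial group. Its composite with $E^{hG}\to E$ is also called the norm.

**Lemma 3.1.** *There is a natural fibration sequence*
$$U^d_{hC_d}\longrightarrow W_d\longrightarrow W_{d-1},$$
*and the composite $U^d_{hC_d}\to W_d\to U^d$ is the norm.*

*Proof.* The poset $\{1,\dots,d\}$ is the union of $\{1,\dots,d-1\}$ and the set of divisors of $d$. Both are closed under taking divisors. So the fiber in question is the fiber of
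$$(U^d)^{C_d}\longrightarrow\operatorname*{holim}_{r\mid d,\ r>1}(U^{d/r})^{C_{d/r}}.$$
Fixed points and finite homotopy limits of spectra commute with the realization and with the homotopy colimit over $x$. We may therefore work with one $q$ and $x$ at a time, naturally in both. Write $T=T(x)$ and $V=V(x)$.

The $r$th term is $\ell\mapsto\operatorname{Map}(T^{C_r},S^\ell\wedge V)^{C_d}$. The subcomplexes $T^{C_r}$, $r>1$, are closed under intersection, so their union $T'$ is equivariantly their homotopy colimit. Hence the fiber is
$$Y:\ \ell\longmapsto\operatorname{Map}(T/T',S^\ell\wedge V)^{C_d}.$$
Let $E$ be the function spectrum $F(T/T',\Sigma^\infty V)$. The natural maps
$$Y\longrightarrow E^{hC_d}\longleftarrow E_{hC_d}$$
are equivalences. Indeed, $T/T'$ is a finite free based $C_d$-complex, so induction on cells reduces us to $(C_d)_+\wedge S^j$. In that case all three spectra are $\Omega^j\Sigma^\infty V$.

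Finally, the cofiber of $E\to F(T,\Sigma^\infty V)$ is $F(T',\Sigma^\infty V)$. This is $d|x|/2$-connective, since $V$ is $d|x|$-connective and $\dim T'\le d|x|/2$. Its homotopy colimit over $x$ is trivial, because the identity of $I^{q+1}$ maps naturally to the functor adding any fixed number of elements to $x_0$. Thus the spectra $E$ assemble to $U^d$. The last assertion follows from naturality of the norm. ∎

The second property combines Morita invariance and additivity for THH; compare [DMc2], [LM, §6] and [CLMPZ].

**Lemma 3.2.** *The natural maps*
$$U^n(R;M_1,\dots,M_n)\to\operatorname{St}U^n(-;M_1,\dots,M_n),\qquad W_d(R;M)\to\operatorname{St}W_d(-;M)$$
*are equivalences.*

*Proof.* By Lemma 3.1 it suffices to treat $U^n$. We show that $\Sigma^hU^n(R)\to|U^n(S^{(h)}_\bullet\mathcal P)|$ is an equivalence in each multisimplicial degree. There it is the composite
$$\bigvee_vU^n(R)\longrightarrow U^n(\mathcal D)\longrightarrow U^n(\mathcal C),$$
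where $\mathcal D$ is the full subcategory of the flag category $\mathcal C$ on the $e_v$. By (1.1), a cycle of objects of $\mathcal D$ contributes only if it is constant. So the first map is an equivalence.

For the second map, use (B1) and allow arbitrary spectral $H\mathcal C$-bimodules as coefficients. Both sides preserve homotopy colimits in each coefficient, so we may take the $i$th coefficient to be $H\mathcal C(-,a_i)\wedge H\mathcal C(b_i,-)$. Passing to sums and retracts, we may take $a_i,b_i\in\mathcal D$. Each side is now a smash product of $n$ two-sided bar constructions. The extra degeneracy identifies the $i$th of these with $H\mathcal C(b_i,a_{i+1})$, with indices modulo $n$, over both $\mathcal D$ and $\mathcal C$. ∎

From now on we identify the two sides of each equivalence in Lemma 3.2 and omit the category from the notation.

## 4. Cross effects

For a functor $\Phi$ from bimodules to spectra, let $\operatorname{cr}_n\Phi(M_1,\dots,M_n)$ be the total cofiber of the cube $J\mapsto\Phi(\bigoplus_{i\in J}M_i)$. Both $\operatorname{cr}_n$ and $L$ preserve fibration sequences and homotopy orbits. The next lemma is a form of the usual convergence argument of functor calculus; compare [G2] and [R, §2].

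**Lemma 4.1.** *Let $\Phi$ be defined degreewise, with $\Phi(0)\simeq*$. Fix a bimodule $M$ and put*
$$E_n(s)=\Omega^{|s|}\operatorname{cr}_n\Phi(B^{s_1}M,\dots,B^{s_n}M).$$
*Suppose that $E_n(s)$ is $b$-connective for all $n>d$ and all $s$, and that $\operatorname{hocolim}_sE_n(s)\simeq*$ for $1\le n\le d$. Then $\Phi(M)$ is $b$-connective.*

*Proof.* We show that every $E_n(s)$ is $b$-connective, by downward induction on $n$. Let $n\le d$, and put
$$N=B^{s_1}M,\qquad G=\operatorname{cr}_n\Phi(-,B^{s_2}M,\dots,B^{s_n}M).$$
Since $G$ is defined degreewise, $G(BN)\simeq|[p]\mapsto G(N^{\oplus p})|$. The skeleton filtration has quotients $\Sigma^j\operatorname{cr}_jG(N,\dots,N)$ for $j\ge1$, the first being $\Sigma G(N)$. Moreover $\operatorname{cr}_jG$ is an $(n+j-1)$st cross effect of $\Phi$. So the fiber of
$$E_n(s_1,s_2,\dots,s_n)\longrightarrow E_n(s_1+1,s_2,\dots,s_n)$$
has an exhaustive increasing filtration with quotients
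$$\Sigma^{\,j-2+(j-1)s_1}E_{n+j-1}(s_1,\dots,s_1,s_2,\dots,s_n),\qquad j\ge2.$$
These are $b$-connective by induction. The same holds in the other coordinates. Hence the map from $E_n(s)$ to the homotopy colimit has $b$-connective fiber. That colimit is trivial, so $E_n(s)$ is $b$-connective. Finally, $E_1(0)\simeq\Phi(M)$. ∎

For an $n$-cycle $f$ in the symmetric group $\Sigma_n$, put
$$U_f=U^n(M_1,M_{f(1)},\dots,M_{f^{n-1}(1)}).$$
For $n\le d$, forgetting fixed points and projecting onto summands gives
$$\rho_f:\ W_d\big(\textstyle\bigoplus M_i\big)\longrightarrow U^n\big(\textstyle\bigoplus M_i\big)\longrightarrow U_f.$$
Since $U_f$ is multilinear, $\rho_f$ induces a map $L\operatorname{cr}_nW_d\to U_f$.

**Lemma 4.2.** *If $n>d$, then $\operatorname{cr}_nW_d\simeq*$. If $n\le d$, then the $\rho_f$ induce an equivalence*
$$L\operatorname{cr}_nW_d\longrightarrow\prod_{f\text{ an }n\text{-cycle}}U_f.$$

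*Proof.* Multilinearity gives
$$\operatorname{cr}_nU^m\simeq\bigvee_gU^m(M_{g(1)},\dots,M_{g(m)}),$$
where $g$ runs over the surjections $\{1,\dots,m\}\to\{1,\dots,n\}$ and $C_m$ permutes the summands. This is trivial for $m<n$. For $m>n$, replacing each $M_i$ by $B^\ell M_i$ makes it $m\ell$-connective, so its multilinearization is trivial.

Lemma 3.1 now gives the first claim. For $n\le d$ it gives
$$L\operatorname{cr}_nW_d\simeq L\operatorname{cr}_nW_n\simeq(\operatorname{cr}_nU^n)_{hC_n},$$
with the map to $\operatorname{cr}_nU^n$ being the norm. The group $C_n$ permutes the summands of $\operatorname{cr}_nU^n$ freely, and the $U_f$ represent the orbits. So the norm followed by projection onto the $U_f$ is an equivalence. ∎

## 5. Relating $\tilde K(R;M)$ to $W(R;M)$

**Definition 5.1.** In the term $q=0$, $x=\emptyset$ of $U^n(\mathcal C;M)$, the formula $m\mapsto m\wedge\dots\wedge m$ defines maps
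$$\Sigma^\infty\bigvee_{c\in\mathcal C}M(c,c)\longrightarrow U^n(\mathcal C;M)^{C_n}.$$
They commute strictly with the restriction maps. Applying $\operatorname{St}$ and Lemma 3.2 gives compatible maps $\beta_d:\tilde K(R;M)\to W_d(R;M)$. Their homotopy limit is $\beta:\tilde K(R;M)\to W(R;M)$.

This is the map of [LM, §9], written as a map of spectra. Our index $d$ refers to the stage of the tower.

**Main Theorem 5.2.** *Let $R$ be an associative ring with unit, and let $M$ be a $k$-connective simplicial $R$-bimodule, $k\ge0$. Then the homotopy fiber of*
$$\beta_d:\tilde K(R;M)\longrightarrow W_d(R;M)$$
*is $k(d+1)$-connective. If $M$ is connected, $\beta$ is an equivalence. In particular, for every bimodule $M$ and every connected pointed simplicial set $X$,*
$$\beta:\tilde K(R;\tilde M[X])\xrightarrow{\ \simeq\ }W(R;\tilde M[X]).$$

**Corollary 5.3.** *The restriction tower $\{W_d(R;\tilde M[-])\}_d$ is the Taylor tower of $\tilde K(R;\tilde M[-])$ at the one-point space.*

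*Proof of the Corollary.* Both functors preserve weak equivalences, by (1.1) and Lemma 3.1. The functor
$$U^m(R;\tilde M[X])\simeq U^m(R;M)\wedge X^{\wedge m}$$
is $m$-excisive in $X$, being the diagonal of a functor excisive in each of $m$ variables [G2, 3.4]. So $W_d(R;\tilde M[-])$ is $d$-excisive by Lemma 3.1.

If $X\to *$ is $k$-connected, then $\tilde M[X]$ is $k$-connective, and the Theorem says that $\beta_d$ is $k(d+1)$-connected. Thus the functors agree to order $d$ via $\beta_d$. Such a map induces an equivalence of $d$th Taylor polynomials [G3, 1.6]. The $\beta_d$ are compatible with the tower maps by construction. ∎

The Theorem rests on the following statement, proved in Sections 6 and 7.

**Technical Lemma 5.4.** *For $n\le d$, the composites $\rho_f\beta_d$ induce an equivalence*
$$L\operatorname{cr}_n\tilde K(R;-)\longrightarrow\prod_{f\text{ an }n\text{-cycle}}U_f.$$

*Proof of the Theorem.* Let $O=O(M_1,\dots,M_n)$ be the quiver with one vertex and $n$ loops, labelled $M_1,\dots,M_n$. A representation of $O$ is a map $c\to c\otimes_R\bigoplus M_i$. So Lemma 1.2(a) gives
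$$\operatorname{cr}_n\tilde K(R;-)\simeq\bar K(O).\tag{5.1}$$

Let $\Phi$ be the fiber of $\beta_d$; it is defined degreewise. For $n\le d$, Lemmas 4.2 and 5.4 give $L\operatorname{cr}_n\Phi\simeq*$. For $n>d$, Lemma 4.2 and (5.1) give $\operatorname{cr}_n\Phi\simeq\bar K(O)$. In that case Lemma 1.2(b) shows that $E_n(s)$ is $nk$-connective, and $nk\ge k(d+1)$. Lemma 4.1 now shows that $\Phi(M)$ is $k(d+1)$-connective.

If $k\ge1$, these connectivities tend to infinity with $d$. The fiber of $\beta$ is the homotopy limit of the fibers of the $\beta_d$, so it is trivial by the Milnor sequence. Finally, $\pi_0\tilde M[X]=0$ when $X$ is connected. ∎

## 6. Splitting $n$ loops into cycles

For any function $f:\{1,\dots,n\}\to\{1,\dots,n\}$, let $Q_f$ be the quiver with vertices $1,\dots,n$ and, for each $i$, an arrow $i\to f(i)$ labelled $M_i$. Define exact functors
$$p_f:\operatorname{Rep}O\to\operatorname{Rep}Q_f,\qquad t_f:\operatorname{Rep}Q_f\to\operatorname{Rep}O$$
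as follows. The functor $p_f$ places the given module at every vertex and keeps the maps $m_i$. The functor $t_f$ is
$$t_f(c_i;\,m_i)=\Big(\bigoplus_jc_j;\ \iota_{f(i)}\,m_i\,\pi_i\Big),$$
where $\iota_j$ and $\pi_j$ are the inclusions and projections. For a cycle, this direct-sum construction occurs in the proof of [LM, 6.16].

All functors in this section are natural in $M_1,\dots,M_n$. They therefore act on $\bar K$ and $L$, and relations obtained from Lemma 1.2(c) pass to $\pi_*L$.

**Proposition 6.1.** *The functors $p_f$ induce an equivalence*
$$L(O)\longrightarrow\prod_{f\text{ an }n\text{-cycle}}L(Q_f).$$

*Proof.* We show that $\sum t_f$ is inverse to $(p_f)$ on homotopy groups.

*Step 1: $\sum_ft_fp_f=1$ on $\pi_*L(O)$, where the sum is over all functions $f$.* Let $\Delta=\sum_j\iota_j:c\to c^n$ be the diagonal, and define
$$e(c;\,m_i)=(c^n;\ \Delta\,m_i\,\pi_i).$$
Since $\pi_i\Delta=1$, the map $\Delta$ embeds $(c;m_i)$ as a subrepresentation of $e(c;m_i)$. All arrows vanish on the quotient, so $e$ induces the identity.

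Now consider the functor
$$\theta:\operatorname{Rep}O(M_1^{\oplus n},\dots,M_n^{\oplus n})\to\operatorname{Rep}O,\qquad (c;\,m_{ij})\longmapsto\Big(c^n;\ \sum_j\iota_j\,m_{ij}\,\pi_i\Big).$$
The functor $e$ is $\theta$ precomposed with the diagonal maps $M_i\to M_i^{\oplus n}$. The functor $t_fp_f$ is $\theta$ precomposed with the $f(i)$th inclusions $M_i\to M_i^{\oplus n}$. Each diagonal is the sum of the $n$ inclusions, and $\pi_*L$ is additive in each label by (1.2). Expanding gives $e=\sum_ft_fp_f$.

*Step 2: $L(Q_f)\simeq*$ unless $f$ is an $n$-cycle.* If $f$ is not an $n$-cycle, a periodic orbit of $f$ is a nonempty proper subset $J$ with $f(J)\subset J$. Every representation then has a subrepresentation supported on $J$, with quotient supported off $J$. The arrows starting outside $J$ vanish on the subrepresentation, and those starting in $J$ vanish on the quotient. So the identity functor is an extension of two degenerate functors, and $\pi_*\bar K(Q_f)=0$ for all labels.

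*Step 3: for $n$-cycles $f$ and $g$, the map $p_gt_f$ is $1$ if $f=g$ and $0$ otherwise.* The representation $p_gt_f(c_i;m_i)$ has $\bigoplus_jc_j$ at every vertex, and its arrow $i\to g(i)$ is $\iota_{f(i)}m_i\pi_i$. At the vertex $g(i)$, select the summand $c_{f(i)}$. The selected summands contain the images of all the arrows. They therefore form a subrepresentation whose quotient has zero arrows.

At the vertex $i$ we have selected $c_{fg^{-1}(i)}$, and $\pi_i$ kills this summand unless $fg^{-1}(i)=i$. So the subrepresentation is a degenerate functor if $f\ne g$. If $f=g$, it is the original representation.

By Step 2, only $n$-cycles contribute to the sum in Step 1. Steps 1 and 3 then give the two inverse relations. ∎

**Remark 6.2.** Proposition 6.16 in the arXiv version of [LM] asserts that a single $p_f$ is an equivalence. For $n\ge3$, all $(n-1)!$ cycles are needed in general. For example, over a field, $\operatorname{tr}(m_1m_2m_3)$ and $\operatorname{tr}(m_1m_3m_2)$ are independent multilinear additive invariants.

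## 7. Contracting arrows, and the proof of Technical Lemma 5.4

The next two results adapt the argument by which Dundas and McCarthy reduce THH to its zero-simplices [DMc2, §2.2]. Compare [LM, 6.15] and the trace invariance of additive functors in [HNS].

**Lemma 7.1.** *Let $Q$ be an oriented cycle with two distinct consecutive arrows $u\to v\to w$, labelled $N$ and $\tilde R[X]$, where $X$ is a finite pointed simplicial set. Let $Q'$ be obtained by replacing them with one arrow $u\to w$ labelled $\tilde N[X]$. Then composition induces an equivalence $\bar K(Q)\to\bar K(Q')$.*

*Proof.* Working degreewise, we may assume that all labels are discrete and that $\tilde R[X]=R^{\oplus r}$. The two arrows of a representation $y$ are then maps
$$m:c_u\to c_v\otimes_RN,\qquad \alpha:c_v\to c_w^r.$$
The composition functor $\gamma$ replaces them by $\alpha m:c_u\to c_w^r\otimes_RN$. Define $\sigma:\operatorname{Rep}Q'\to\operatorname{Rep}Q$ by inserting $c_v=c_w^r$ and $\alpha=1$. Both functors carry each subcategory $\{m_a=0\}$ into a subcategory of the same kind, so they act on $\pi_*\bar K$. Clearly $\gamma\sigma\cong1$.

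Let $z(y)$ agree with $y$ away from $v$. At $v$, give it the module $c_v\oplus c_w^r$, with incoming arrow $\binom m0$ and outgoing arrow $(\alpha,1)$. There are natural maps of representations
$$y\rightarrowtail z(y)\twoheadrightarrow\sigma\gamma(y).$$
They are the identity away from $v$. At $v$, the first is the inclusion of $c_v$ and the second is $(\alpha,1)$. The cokernel of the first and the kernel of the second are supported at $v$. Since $v\ne u,w$, both have zero arrows. Lemma 1.2(c) gives $1=z=\sigma\gamma$ as maps into $\pi_*\bar K(Q)$. ∎

**Proposition 7.2.** *The inclusion of the zero-simplices is an equivalence*
$$\operatorname{St}U^n_0(-;M_1,\dots,M_n)\longrightarrow\operatorname{St}U^n(-;M_1,\dots,M_n).$$

*Proof.* For $q\ge1$, consider the face $U^n_q\to U^n_{q-1}$ which composes each $M_i$-arrow with its successor. After applying $\operatorname{St}$, its effect on the term indexed by $x$ is a desuspension of
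$$\bar K\big(Z(x_0,x_1,\dots,x_q)\big)\longrightarrow\bar K\big(Z(x_0\sqcup x_1,x_2,\dots,x_q)\big).$$
This is a composite of $n$ equivalences from Lemma 7.1. Taking all $|x_j|$ large and using (B2), we see that the face is an equivalence after applying $\operatorname{St}$.

Its iterate $\operatorname{St}U^n_q\to\operatorname{St}U^n_0$ is therefore an equivalence, and so is the degeneracy which splits it. Thus the constant simplicial spectrum on $\operatorname{St}U^n_0$ maps to $\operatorname{St}U^n_\bullet$ by a degreewise equivalence. Realizing gives the result. ∎

*Proof of Technical Lemma 5.4.* Let $f$ be an $n$-cycle. Then $Q_f$ is the oriented cycle labelled $M_1,M_{f(1)},\dots,M_{f^{n-1}(1)}$. Before applying $\operatorname{St}$, the map $\rho_f\beta_d$ sends a representation $(c;m_1,\dots,m_n)$ of $O$ to
$$m_1\wedge m_{f(1)}\wedge\dots\wedge m_{f^{n-1}(1)}\in A(Q_f;\mathcal C),$$
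in the term $q=0$, $x=\emptyset$. This is exactly the formula for $p_f$. So, by (5.1), the induced map on multilinearized cross effects is
$$L(O)\xrightarrow{\ p_f\ }L(Q_f)\simeq\operatorname{St}U^n_0\longrightarrow U_f.$$
The middle equivalence comes from (1.2), (B1) and (B2). The last map is an equivalence by Proposition 7.2. Taking the product over the $n$-cycles and applying Proposition 6.1 proves the Lemma, and with it Main Theorem 5.2. ∎
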